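# Mixed Tate classifying spaces for groups of order at most $p^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $BG$ is mixed Tate for every group $G$ of order $p^4$, and more generally whenever the Sylow subgroups of $G$ are abelian-by-cyclic, over any field with enough roots of unity. Over $\mathbb C$ we determine, for every prime $p$, exactly which groups of order $p^5$ are mixed Tate. They are the groups with no unramified cohomology in degrees 2 and 3, and they include all groups of order 32 and the extraspecial groups. We also construct $p$-groups that are stably rational but not mixed Tate, answering a question of Totaro.

## 1. Introduction

A finite group $G$ is *mixed Tate* over a field $k$ if Totaro's motive $M^c(BG)$ lies in the localizing subcategory $DMT(k)\subset DM(k)$ generated by the Tate objects. Unless stated otherwise, coefficients are integral, with the exponential characteristic of $k$ inverted.

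Over $\mathbb C$, write $H^i_{\rm nr}(G)=H^i_{\rm nr}(\mathbb C(V)^G,\mathbb Q/\mathbb Z)$, where $V$ is a faithful representation. The *weak Chow Künneth property* says that $CH^*BG\to CH^*BG_F$ is onto for every field extension $F$. Totaro [T3] proved the following implications for $BG$:

$$
\begin{gathered}
\text{mixed Tate}\Rightarrow\text{Chow Künneth}\Rightarrow\text{weak Chow Künneth}\\
\Rightarrow\text{trivial birational motive}\Rightarrow H^i_{\rm nr}(G)=0\ \text{ for all } i>0 .
\end{gathered}\tag{1.1}
$$

### Previous results

For odd $p$, the groups of order $p^5$ form ten isoclinism families $\Phi_1,\dots,\Phi_{10}$ [Ja].

* Totaro [T3] showed that abelian groups, symmetric groups and finite general linear groups in cross-characteristic, among others, are mixed Tate. For groups of order $p^4$ or $32$ he proved the weak Chow Künneth property [T2, T3].
* Pădurariu [Pa] proved that groups of order $p^3$ are mixed Tate over fields containing a primitive $p^3$-th root of unity, and treated some groups of order $p^4$. He asked about all groups of order $p^4$ and $32$.
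* Hoshi, Kang and Kunyavskii [HKK] showed that a group of order $p^5$, $p$ odd, has $H^2_{\rm nr}\ne0$ exactly when it lies in $\Phi_{10}$.
* Hoshi, Kang and Yamasaki [HKY] computed $H^3_{\rm nr}$ by computer for the orders $3^5$, $5^5$ and $7^5$. In particular it is nonzero for $\Phi_7$ when $p=3,5,7$, and for $\Phi_6$ when $p=5,7$.

### New results

**Theorem A.** *Let $G$ be a finite group of exponent $n$, and let $k$ be a field containing a primitive $n$-th root of unity. Suppose that every Sylow subgroup of $G$ has an abelian normal subgroup with cyclic quotient. Then $G$ is mixed Tate over $k$. In particular, this holds for every group of order dividing $p^4$.*

**Theorem B.** *Let $G$ be a group of order $p^5$, and let $k=\mathbb C$. The following are equivalent.*

1. *$G$ is mixed Tate.*
2. *$H^2_{\rm nr}(G)=H^3_{\rm nr}(G)=0$.*
3. *Either $p=2$; or $p=3$ and $G\notin\Phi_7\cup\Phi_{10}$; or $p\ge5$ and $G\notin\Phi_6\cup\Phi_7\cup\Phi_{10}$.*

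*Hence all the properties in (1.1) are equivalent for these groups.*

Theorem A contains the main theorem of [Pa]. Together the two theorems answer Pădurariu's question, the case of order 32 being proved over $\mathbb C$.

The hardest positive case is the family $\Phi_5$ of the extraspecial groups. Their rationality problem is listed as open for $p\geq5$ in [HKY], and we neither use nor prove rationality. On the negative side, we prove without a computer that $H^3_{\rm nr}\neq0$ for $\Phi_7$ when $p\ge3$ and for $\Phi_6$ when $p\ge5$. For $p\ge 11$ this gives new counterexamples to Noether's problem.

Totaro [T3, Introduction and §9] asked whether six properties of $BG$ are equivalent. They are the first four properties in (1.1), stable rationality, and the equality $\{BG\}=1$ in Ekedahl's Grothendieck ring of stacks [Ek]. See also [Sc]. The answer is no, so the equivalence in Theorem B does not extend to all $p$-groups.

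**Theorem C.** *For every prime $p$ there is a finite $p$-group $G$ such that, over $\mathbb C$, $BG$ is stably rational and $\{BG\}=1$, but the weak Chow Künneth property fails. In particular, $G$ is not mixed Tate.*

## 2. Formal properties

Varieties are quasi-projective and may be reducible. We call a variety or quotient stack *Tate* if its compactly supported motive is mixed Tate. We use the following facts from [T3, §§5–8, especially Corollary 8.13]. They also hold with $\mathbb Z_{(\ell)}$-coefficients.

* **(F1)** If two of a stack, a closed substack and its complement are Tate, so is the third.
* **(F2)** Let $\mathcal E\to\mathcal X$ be a vector bundle, the projective bundle of a nonzero vector bundle, or a principal $GL_n$-bundle. Then $\mathcal E$ is Tate if and only if $\mathcal X$ is. The same follows for torsors under products of general linear groups, such as split tori, and for the complement of the zero section in a nonzero vector bundle.
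* **(F3)** $DMT(k)$ is closed under summands and tensor products. By duality, a smooth variety $X$ is Tate if and only if $M(X)\in DMT(k)$.

Put $\mathcal Q=DM(k)/DMT(k)$. The quotient functor preserves direct sums and compact objects [Ne], and its kernel is $DMT(k)$.

**Lemma 2.1.** *Let $\Gamma$ be a closed subgroup of a product $L$ of general linear groups.*

(a) *If $B\Gamma$ is Tate and $F$ is a Tate $L$-variety, then $[F/\Gamma]$ is Tate.*

(b) *Let a smooth $\Gamma$-variety $X$ be an equivariant retract of a smooth $\Gamma$-variety $X'$. If $[X'/\Gamma]$ is Tate, so is $[X/\Gamma]$.*

(c) *Let $K\subset GL(V)$ be finite, let $\tilde K=K\cdot\mathbb G_m$, and let $\bar K$ be its image in $PGL(V)$. If one of $BK$, $B\tilde K$, $[\mathbb P(V)/\bar K]$ is Tate, all three are.*

(d) *A finite group $G$ is mixed Tate if, for each prime $\ell\neq\operatorname{char}k$, its Sylow $\ell$-subgroup is mixed Tate with $\mathbb Z_{(\ell)}$-coefficients.*

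*Proof.* By (F2), $[X/\Gamma]$ is Tate if and only if the variety $(X\times L)/\Gamma$ is. Now (a) follows from $(F\times L)/\Gamma\cong F\times L/\Gamma$, and (b) follows from (F3).

For (c), the map $BK\to B\tilde K$ is a torsor under $\tilde K/K\cong\mathbb G_m$, and $[\mathbb P(V)/\bar K]=[(V\setminus0)/\tilde K]$. Apply (F2).

For (d), let $M=M^c(GL_n/G)$ for a faithful representation. By transfer [T3, Lemma 9.3], $M\otimes\mathbb Z_{(\ell)}$ is mixed Tate for every $\ell\neq\operatorname{char}k$. Since $M$ is compact in $\mathcal Q$,
$$\operatorname{End}_{\mathcal Q}(M)\otimes\mathbb Z_{(\ell)}=\operatorname{Hom}_{\mathcal Q}(M,M\otimes\mathbb Z_{(\ell)})=0$$
for all these $\ell$. Thus $M=0$ in $\mathcal Q$. ∎

Bogomolov and Böhning [BB] proved that the stable birational type of $BG$, and hence $H^i_{\rm nr}(G)$, is an isoclinism invariant. Their idea also applies to motives.

**Lemma 2.2.** *Over $\mathbb C$, a finite group isoclinic to a mixed Tate group is mixed Tate.*

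*Proof.* An isoclinism of $G_1$ with $G_2$ identifies their central quotients. Let $K$ be the fibre product of $G_1$ and $G_2$ over this common quotient. Then $[K,K]$ is the graph of an isomorphism $[G_1,G_1]\cong[G_2,G_2]$. So each $G_i$ is a quotient $K/N$ with $N\cap[K,K]=1$.

Embed $K^{\rm ab}$ in a torus $T$. The stack $[T/K]=[(T/N)/G_i]$ is a torus torsor over both $BK$ and $BG_i$. Apply (F2). ∎

## 3. Permutation tori and Theorem A

Let $\Gamma$ be a linear algebraic group with a surjection onto a finite group $C$. For a subgroup $D\subset C$, let $\Gamma_D$ be its preimage. Call a $\Gamma$-variety $X$ *$C$-Tate* if $[X/\Gamma_D]$ is Tate for every subgroup $D\subset C$.

For a finite $C$-set $I$, let $T_I=\mathbb G_m^I$, with $\Gamma$ permuting the factors. A $T_I$-torsor $E\to X$ is *equivariant* if it is a map of $\Gamma$-varieties and $\gamma(te)=\gamma(t)\gamma(e)$.

**Lemma 3.1.** *If $E\to X$ is an equivariant $T_I$-torsor, then $E$ is $C$-Tate if and only if $X$ is.*

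*Proof.* We use induction on $|I|$, for all $\Gamma$ and $C$ at once. Assume that $I\neq\emptyset$ and that one of $E$, $X$ is $C$-Tate.

The equivariant vector bundle $\mathcal V=E\times^{T_I}\mathbb A^I$ is stratified by the varieties $E_J=E/T_{I\setminus J}$, for $J\subset I$. Let $C_J$ be the stabilizer of $J$. If $\emptyset\ne J\ne I$, the induction hypothesis applies to both $E\to E_J$ and $E_J\to X$. Hence $E_J$ is $C_J$-Tate.

So, for each $D$, all the strata $[E_J/\Gamma_{D\cap C_J}]$ of $[(\mathcal V\setminus0)/\Gamma_D]$ are Tate, except possibly the open stratum $[E/\Gamma_D]$. By (F1) and (F2), the open stratum is Tate if and only if $[X/\Gamma_D]$ is. ∎

We combine this with a theorem of Endo and Miyata [EM]: *if $C$ is cyclic and $F$ is a $C$-lattice with $H^1(D,F)=0$ for all subgroups $D\subset C$, then $F$ is a direct summand of a permutation lattice.* Saltman [Sa] used such summands to study retract rationality.

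**Proof of Theorem A.** By Lemma 2.1(d), we may assume that $G$ itself has an abelian normal subgroup $A$ with $C=G/A$ cyclic.

Consider all pairs $(D,\chi)$, where $D\subset C$ is a subgroup and $\chi$ is a $D$-invariant character of $A$. Since $D$ is cyclic, $\chi$ extends to a character $\tilde\chi$ of the preimage $G_D$. Its values are $n$-th roots of unity, so they lie in $k$. The representation
$$\bigoplus_{(D,\chi)}\operatorname{Ind}_{G_D}^G\tilde\chi$$
is monomial, with basis indexed by the $C$-set $I=\bigsqcup_{(D,\chi)}C/D$. It gives an embedding $G\subset\Gamma:=T_I\rtimes C$, compatible with the projections to $C$, such that $G\cap T_I=A$.

The character lattice of $T_I/A$ is $F=\ker(\mathbb Z[I]\to\hat A)$. By construction $\mathbb Z[I]^D\to\hat A^D$ is onto for every $D$. Since $H^1(D,\mathbb Z[I])=0$, we get $H^1(D,F)=0$. By Endo–Miyata, there are a split torus $S'$ with $C$-action and a $C$-set $I'$ such that $(T_I/A)\times S'\cong T_{I'}$ equivariantly.

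The $\Gamma$-variety $\Gamma/C$ is an equivariant $T_I$-torsor over a point. It is $C$-Tate, because $[(\Gamma/C)/\Gamma_D]=BD\cong B\mu_{|D|}$. By Lemma 3.1 the point is $C$-Tate.

Next, $\Gamma/G$ is a torsor under $T_I/A$. So $(\Gamma/G)\times S'$ is an equivariant $T_{I'}$-torsor over a point, and it is $C$-Tate by Lemma 3.1. The identity of $S'$ is a fixed point, so $\Gamma/G$ is an equivariant retract of this product. By Lemma 2.1(b), $BG=[(\Gamma/G)/\Gamma]$ is Tate.

Finally, in a group of order $p^4$, the centralizer of a normal subgroup of order $p^2$ has index at most $p$. So there is an abelian subgroup of index $p$, and it is normal. The same holds for smaller nontrivial $p$-groups. ∎

*From now on $k=\mathbb C$.*

**Proposition 3.2.** *The group $G=\mathbb Z/8\rtimes(\mathbb Z/8)^\times$ is mixed Tate.*

*Proof.* Let $\zeta$ be a primitive 8th root of unity. The group acts faithfully on $T=\mathbb G_m^4$ through generators $r,\sigma,c$ which send $(x_1,x_2,y_1,y_2)$ to
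$$(\zeta y_1,\zeta^{-1}y_2,\zeta x_1,\zeta^{-1}x_2),\qquad(x_2,x_1,y_2,y_1),\qquad(x_1,x_2,-y_1,-y_2),$$
respectively. Here $\sigma r\sigma=r^{-1}$ and $crc=r^5$. The normal subgroup $A=\langle r^2,c\rangle$ has order 8 and acts by translations. Put $C=G/A\cong(\mathbb Z/2)^2$. By Lemma 3.1 applied to $T\to\operatorname{Spec}\mathbb C$, it suffices to show that the $C$-variety $T/A$ is $C$-Tate.

The monomials
$$x_1x_2,\qquad y_1y_2,\qquad \xi=\frac{x_1y_1}{x_2y_2},\qquad\eta=\frac{x_1y_2}{x_2y_1}$$
are $A$-invariant and span a sublattice of index 8. So they are coordinates on $T/A$. The group $C$ permutes the first two, and
$$r(\xi,\eta)=(-\xi,\eta^{-1}),\qquad\sigma(\xi,\eta)=(\xi^{-1},\eta^{-1}).$$
By Lemma 3.1 again, it suffices to treat $\mathbb G_{m,\xi}\times\mathbb G_{m,\eta}$.

The action of $C$ on $\mathbb G_{m,\xi}$ is faithful. Each $[\mathbb G_{m,\xi}/D]$ is therefore stratified by a rational curve and classifying stacks of abelian groups, and is Tate. The line $\mathbb P^1_\eta$ is the projectivization of a linear representation of $C$, so $\mathbb G_{m,\xi}\times\mathbb P^1_\eta$ is $C$-Tate. The locus $\eta\in\{0,\infty\}$ contributes one or two stacks of the form $[\mathbb G_{m,\xi}/D']$. Now apply (F1). ∎

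## 4. Extraspecial groups of order $p^5$

Let $p$ be any prime, $\zeta$ a primitive $p$-th root of unity, and $V=\mathbb C^p$. Let $u=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, and let $v$ be the cyclic permutation matrix with $uv=\zeta vu$. They generate a group $H$ of order $p^3$, with image $A\cong(\mathbb Z/p)^2$ in $PGL_p$. Put $\tilde A=H\cdot\mathbb G_m$. By Theorem A and Lemma 2.1(c), $B\tilde A$ and $[\mathbb P(V)/A]$ are Tate.

Let $H\times H$ act on $\operatorname{End}V$ by $x\mapsto gxh^{-1}$. Its image $E$ is extraspecial of order $p^5$.

**Theorem 4.1.** *The group $E$ is mixed Tate.*

The main task is to treat the stack $[A\backslash PGL_p/A]$. We dominate it, with degree prime to $p$, by an open part of a tower of projective bundles. We then localize the category of motives so that the missing boundary does not contribute.

### 4.1. Split varieties

The conjugation characters of $u$ and $v$ identify $A$ with $\mu_p^2\subset\mathbb G_m^2$. Put $S=\mathbb G_m^2/A\cong\mathbb G_m^2$. For an $A$-variety $Z$, put $Z_S=(Z\times\mathbb G_m^2)/A$. By (F2), $Z_S$ is Tate if and only if $[Z/A]$ is.

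With the conjugation action, $(\operatorname{End}V)_S$ is the symbol algebra of degree $p$ on the two coordinates of $S$. Its Severi–Brauer scheme is $P=\mathbb P(V)_S$. In particular, the variety $P$ is Tate.

Call a smooth equidimensional $A$-variety $Z$ *split* if it has an equivariant map to $\operatorname{Gr}(r,V)$ for some $0<r<p$. In that case the symbol algebra has a proper nonzero right ideal at each generic point of $Z_S$. Its degree is prime, so its Brauer class vanishes there, and hence on the smooth variety $Z_S$. Thus:

$$\text{if $Z$ is split, then $(Z\times\mathbb P(V))_S\to Z_S$ is the projective bundle of a vector bundle.}\tag{4.1}$$

Call a closed $A$-stable subset *thin* if it has a finite filtration by closed stable subsets whose successive differences are split.

Suppose that $x_1,\dots,x_n:W\to\mathbb P(\operatorname{End}V)$ are equivariant for conjugation. Then the locus where some $\det x_i$ vanishes is thin. To see this, stratify it by the ranks of the $x_i$, refine to smooth equidimensional stable strata, and map each stratum to a Grassmannian by the image of a singular $x_i$.

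### 4.2. Chains

Let
$$X=\{(x,y)\in PGL_p^2: xy=\zeta yx\},$$
where the equation is imposed on lifts to $GL_p$. Every such pair is conjugate to $(u,v)$, and $A$ is its own centralizer in $PGL_p$. So $X\cong PGL_p/A$, with conjugation corresponding to left translation.

Fix $x_0=u$ and $x_1=v$. Define
$$Y_m=\{(x_2,\dots,x_{m+1})\in PGL_p^m:\ (x_i,x_{i+1})\in X\text{ for }1\le i\le m\},$$
with $A$ acting by conjugation. Over a point of $Y_{m-1}$, the solutions $x$ of $x_mx=\zeta xx_m$ form the $p$-dimensional space $x_{m-1}^{-1}\mathbb C[x_m]$. Therefore $Y_m$ is the complement of a thin subset in the projective bundle of an equivariant vector bundle of rank $p$ over $Y_{m-1}$.

Put $Y=Y_{p+1}$. Both $X$ and $Y$ are smooth and irreducible of dimension $p^2-1$. Let $f:Y\to X$ send a chain to its last pair $(x_{p+1},x_{p+2})$.

Let $\bar X$ be an equivariant projective resolution of the closure of $X$ in $\mathbb P(\operatorname{End}V)^2$. Let $\bar Y$ be one of the closure of the graph of $f$ in $\mathbb P(\operatorname{End}V)^{p+1}\times\bar X$. We take both to be isomorphisms over $X$ and $Y$. In each case the boundary is the locus where some matrix is singular, so it is thin. The map $f$ extends to $\bar f:\bar Y\to\bar X$.

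Chains of this kind, and the principle that they give maps of degree prime to $p$, are due to Rost; see [Ro, HW]. We give a direct proof of the statement we need.

**Lemma 4.2.** *The degree $d$ of $\bar f$ satisfies $d\equiv-1\pmod p$.*

*Proof.* Under conjugation, $\operatorname{End}V$ is the regular representation of $A$, with eigenlines spanned by the $u^iv^j$. These matrices are invertible. So the fixed points of $\bar X$ and $\bar Y$ lie in $X$ and $Y$, and they are the pairs and chains of elements of $A$.

Identify $w\in A$ with the first Chern class of the corresponding eigenline. Then $A$ becomes the space of linear forms in a polynomial ring $\mathbb F_p[s,t]\subset H^*(BA,\mathbb F_p)$. For each of the $p+1$ lines $L\subset A$, put $\lambda_L=w^{p-1}$, where $w$ generates $L$, and put $z_L=\lambda_L^{-1}$. The product of the nonzero elements of $L$ is $-\lambda_L$.

At a fixed point of $X$ the tangent representation is $\mathfrak{pgl}_p$, with Euler class $\prod_L(-\lambda_L)$. At a fixed chain put $L_i=\langle x_i\rangle$. The fibre of $Y_i\to Y_{i-1}$ is open in $\mathbb P(x_{i+1}\mathbb C[x_i])$, so its tangent weights are the nonzero elements of $L_i$. The Euler class at the chain is therefore $\prod_{i=1}^{p+1}(-\lambda_{L_i})$.

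After inverting the nonzero linear forms, the localization theorem [AP] gives $1=\sum_y i_{y*}(1)/e(T_y)$ in $H_A^*(\bar Y,\mathbb F_p)$. Push this forward by $\bar f$ and restrict to a fixed point $x$. We obtain
$$d=\sum_{y\in Y^A,\ f(y)=x}\frac{e(T_x)}{e(T_y)}\qquad\text{in }\mathbb F_p(s,t).$$

For each nontrivial $w\in A$, choose one fixed point of $X$ with first entry $w$. Add the resulting $p^2-1$ identities. Each line other than $L_i$ contains exactly one possible successor of $x_i$. Hence
$$-d=\Big(\prod_L\lambda_L\Big)\sum z_{L_1}\cdots z_{L_{p+1}},\tag{4.2}$$
where the sum is over words with $L_1=\langle v\rangle$ and $L_i\neq L_{i+1}$.

Let $W_L=\sum z_{L_1}\cdots z_{L_n}T^n$, summed over all words of length $n\geq 1$ that start with $L$ and have distinct consecutive letters. These power series are the unique solution of
$$W_L=z_LT\Big(1+\sum_{L'\ne L}W_{L'}\Big).\tag{4.3}$$

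Put $\Pi=\prod_L(1+z_LT)$. The polynomial
$$\prod_{w\in A}(U-w)=U\prod_L(U^{p-1}-\lambda_L)$$
is additive, so it involves only $U$, $U^p$ and $U^{p^2}$. Hence $\Pi$ involves only $1$, $T$ and $T^{p+1}$. In characteristic $p$ this gives
$$\sum_L\frac{z_LT\,\Pi}{1+z_LT}=T\,\Pi'=\Pi-1.$$
It follows that the polynomials $z_LT\,\Pi/(1+z_LT)$ solve (4.3), so they equal $W_L$. Their coefficient of $T^{p+1}$ is $\prod_Lz_L$. Thus (4.2) reads $-d=1$. ∎

### 4.3. Proof of Theorem 4.1

By Lemma 2.1(c),(d), it suffices to show that $[\mathbb P(\operatorname{End}V)/A^2]$ is Tate with $\mathbb Z_{(p)}$-coefficients, where $A^2$ acts by left and right multiplication. We use these coefficients for the rest of the proof.

Let $R_r\subset\mathbb P(\operatorname{End}V)$ be the locus of rank $r$. Let $A^2$ act on $\mathbb P(V)$ through its first factor. Then
$$[(R_r\times\mathbb P(V))/A^2]\ \text{ is Tate for }1\le r\le p.\tag{4.4}$$
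Indeed, this stack is $[F/\tilde A^2]$, where $F=\{\text{matrices of rank }r\}\times(V\setminus0)$. The matrices of rank $r$ form a bundle over a Grassmannian, obtained by iterating complements of subbundles in vector bundles. So $F$ is a Tate $GL_p^2$-variety, and Lemma 2.1(a) applies.

For $r<p$, the $A$-variety $(R_r\times\mathbb G_m^2)/(1\times A)$ is split, by taking the image of the matrix. So (4.1), (4.4) and (F2) show that $[R_r/A^2]$ is Tate. It remains to treat $[R_p/A^2]=[X/A]$.

We use the category $DM(S)$ of motives over $S$, with its projective bundle formula, Gysin triangles and Gysin morphisms for smooth $S$-schemes [CD, §11], [De]. For a smooth $A$-variety $Z$, write $m(Z)=M_S(Z_S)$. The functor $\pi_\#:DM(S)\to DM(\mathbb C)$ preserves sums and Tate twists, and it sends $m(Z)$ to $M(Z_S)$.

Define $K$ and $K_\infty$ by
$$m(\mathbb P(V))\to\mathbf 1\xrightarrow{\ \epsilon\ }K\to m(\mathbb P(V))[1],\qquad K_\infty=\operatorname{hocolim}(\mathbf 1\to K\to K^{\otimes2}\to\cdots),$$
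with transition maps $\mathrm{id}\otimes\epsilon$. This is a relative version of the Čech localization used by Voevodsky and by Vishik [Vi]. Consider the exact functor
$$\Psi:DM(S)\to\mathcal Q,\qquad N\mapsto\pi_\#(N\otimes K_\infty).$$
It has two properties.

*(i) Removing a thin subset from a smooth $A$-variety $W$ does not change $\Psi(m(W))$.*

If $Z$ is split, then $m(Z\times\mathbb P(V))\to m(Z)$ is a split epimorphism by (4.1). So $m(Z)\otimes\epsilon=0$, and hence $m(Z)\otimes K_\infty=0$. Now remove the strata of the thin subset one at a time and use the Gysin triangles.

*(ii) If $Z$ is smooth and $(Z\times\mathbb P(V))_S$ is Tate, then $\Psi(m(Z))\cong M(Z_S)$ in $\mathcal Q$.*

The cone of each map $m(Z)\otimes K^{\otimes n}\to m(Z)\otimes K^{\otimes(n+1)}$ is an iterated extension of shifts of the objects $m(Z\times\mathbb P(V)^j)$ with $j\ge1$. By (4.1), each $(Z\times\mathbb P(V)^j)_S$ is an iterated projective bundle over $(Z\times\mathbb P(V))_S$, so it is Tate. Thus all transition maps become isomorphisms in $\mathcal Q$.

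Since $P$ and $S$ are Tate, (ii) gives $\Psi(\mathbf 1)=0$. By (i) and the projective bundle formula, $\Psi(m(Y_j))=0$ for every $j$. By (i) again, $\Psi(m(\bar Y))=0$.

By the projection formula, the Gysin morphism $m(\bar X)\to m(\bar Y)$ followed by $\bar f_*$ is multiplication by $d$. This is invertible by Lemma 4.2. So $m(\bar X)$ is a summand of $m(\bar Y)$, and
$$\Psi(m(X))\cong\Psi(m(\bar X))=0.$$
Finally, (4.4) with $r=p$ shows that (ii) applies to $X$. Hence $X_S$ is Tate, and so is $[X/A]$. ∎

## 5. The family $\Phi_6$ for $p=3$

**Proposition 5.1.** *The groups of order $3^5$ in $\Phi_6$ are mixed Tate.*

*Proof.* Let $\omega$ be a primitive cube root of unity, $\delta=\operatorname{diag}(\omega,1,1)$, and $\pi$ a cyclic permutation matrix. Let $G\subset GL(V_1)\times GL(V_2)=GL_3\times GL_3$ be generated by $\alpha_1=(\pi,\delta)$ and $\alpha_2=(\delta,\pi)$.

The elements $\alpha_1$, $\alpha_2$ and $\beta=[\alpha_1,\alpha_2]$ have order 3. The commutators $[\beta,\alpha_1]$ and $[\beta,\alpha_2]$ generate the two factors of the scalar subgroup $Z=\mu_3^2$. Thus $G$ is James's group $\Phi_6(1^5)$, and by Lemma 2.2 it suffices to treat this group.

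The quotient $H=G/Z$ has order 27. It acts faithfully on each $\mathbb P(V_i)$, as the image of $\mu_3\wr\mathbb Z/3$. The stack $[((V_1\setminus0)\times(V_2\setminus0))/G]$ is a torsor under $\mathbb G_m^2/Z$ over
$$[(\mathbb P(V_1)\times\mathbb P(V_2))/H].$$
By (F2) it suffices to show that the latter is Tate. We stratify $\mathbb P(V_1)$.

**Step 1: reduction to a surface.** A finite orbit with stabilizer $H_0$ contributes $[\mathbb P(V_2)/H_0]$. This is Tate by Theorem A and Lemma 2.1(c). Let $\Delta\cong(\mathbb Z/3)^2$ be the subgroup acting diagonally on $\mathbb P(V_1)$. The three open edges of the coordinate triangle contribute a $\mathbb G_m$-torsor over $[\mathbb P(V_2)/\Delta]$, which is also Tate.

On the open torus $\Delta$ acts freely. The quotient has homogeneous coordinates $u_i=x_i^3$, which $H/\Delta$ permutes cyclically with three fixed points. Above these lie finite orbits with stabilizers of order 3. Remove them, and let $U$ be the quotient of the remaining open set by the free action of $H$.

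The remaining stratum is a Severi–Brauer scheme $B\to U$ of relative dimension 2. Let $\alpha$ be its Brauer class. By Tsen's theorem, a Severi–Brauer scheme over a finite union of points and rational curves is Tate. So we may add or remove such subsets of the base.

**Step 2: ramification of $\alpha$.** Write $u_j=\ell_0+\omega^j\ell_1+\omega^{2j}\ell_2$. Then $H/\Delta$ acts on the $\ell_i$ by the three distinct characters, and its fixed points are the vertices of the triangle $\ell_0\ell_1\ell_2=0$. Also
$$u_0u_1u_2=\ell_0^3+\ell_1^3+\ell_2^3-3\ell_0\ell_1\ell_2.$$

Let $U_1\subset U$ be the locus $\ell_0\ell_1\ell_2\ne0$. Its complement consists of rational curves. The functions $w_i=\ell_i^3/(\ell_0\ell_1\ell_2)$ identify $U_1$ with
$$\{w_0w_1w_2=1,\ \ w_0+w_1+w_2\neq3\}.$$
Put $(w_0,w_1,w_2)=(a/b,b/c,c/a)$. Then $U_1$ is the complement in $\mathbb P^2$ of the triangle $abc=0$ and the cubic
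$$N:\ a^2c+b^2a+c^2b=3abc.$$
This cubic is irreducible, being the closure of the image of the line $u_0=0$. It has a node at $(1:1:1)$.

We claim that $\alpha$ is unramified along each side of the triangle $abc=0$. Along a side, the valuations of $w_0,w_1,w_2$ are $1,0,-1$ in some order. Since $w_i/w_j=(\ell_i/\ell_j)^3$, any extension of the valuation to $\mathbb C(\mathbb P(V_1))$ is centred above a vertex of the $\ell$-triangle. Its decomposition group fixes the centre, so it is cyclic. A projective representation of a cyclic group lifts to a linear one. Hence $\alpha$ vanishes over the completion, which proves the claim. By purity, $\alpha$ extends to $\mathbb P^2\setminus N$.

**Step 3: comparison with a symbol.** Choose coordinates in which $N$ is $xyz=x^3+y^3$. The complement $U_2$ of $N\cup\{xy=0\}$ is a torus $\mathbb G_m^2$, with coordinates
$$s=x/y,\qquad t=(xyz-x^3-y^3)/y^3.$$
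The group $\operatorname{Br}(U_2)[3]=H^2(U_2,\mu_3)$ has order 3 and is generated by the symbol $(s,t)$. So $\alpha|_{U_2}$ is $0$, $(s,t)$ or $(t,s)$. It is therefore the class of a Severi–Brauer scheme $B'\to U_2$ whose total space is $U_2\times\mathbb P^2$ or the variety $P$ of §4.1. In either case $B'$ is Tate.

The open set $U_0=U_1\cap U_2$ differs from both $U$ and $U_2$ by rational curves and points. So $B'|_{U_0}$ is Tate. Over $U_0$, the schemes $B$ and $B'$ have the same Brauer class, so their fibre product is a projective bundle over each. By (F2), $B|_{U_0}$ is Tate, and hence so is $B$. ∎

## 6. Unramified classes for $\Phi_6$ and $\Phi_7$

For a finite group $G$ we identify
$$H^4(G,\mathbb Z)=H^3(G,\mathbb Q/\mathbb Z)=\operatorname{Hom}(H_3(G,\mathbb Z),\mathbb Q/\mathbb Z).$$
Let $\operatorname{Ch}(G)\subset H^4(G,\mathbb Z)$ be the degree 4 part of the subring generated by Chern classes of representations.

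Three commuting elements define a homomorphism $\mathbb Z^3\to G$. The image of the fundamental class is the *toral class* $t(g_1,g_2,g_3)\in H_3(G,\mathbb Z)$. On any abelian subgroup, $t$ is alternating and trilinear.

**Lemma 6.1.** *Let $p$ be odd, and let $G$ be a group of order $p^5$ outside $\Phi_{10}$. Suppose that $\xi\in H^4(G,\mathbb Z)$ vanishes on all toral classes and does not lie in $\operatorname{Ch}(G)$. Then $H^3_{\rm nr}(G)\neq0$.*

*Proof.* For a subgroup $K$ and an element $g$ centralizing it, pull $\xi$ back to $K\times\langle g\rangle$ and take the slant product with $[g]\in H_1(\langle g\rangle)$. This defines a residue $\partial_{K,g}\xi\in H^2(K,\mathbb Q/\mathbb Z)$.

For groups of odd order, Peyre's theorem [Pe, Theorem 1] describes $H^3_{\rm nr}(G)$ as follows. It is the group of classes with all residues zero, modulo the subgroup generated by transfers of products of two first Chern classes. These transfers are classes of algebraic cycles. Since $CH^2BG$ is generated by Chern classes [T1, §3], they lie in $\operatorname{Ch}(G)$. So it suffices to show that the residues of $\xi$ vanish.

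On the homology class of a commuting pair $g_1,g_2\in K$, the residue takes the value $\pm\xi(t(g_1,g_2,g))=0$. It therefore vanishes on all abelian subgroups of $K$. By Bogomolov's formula [Bo], such classes form the group $H^2_{\rm nr}(K)$. This group is zero for $|K|\le p^4$ by [CK], and for $K=G$ by [HKK]. ∎

In both examples below, $G$ has commuting automorphisms $\theta_1,\theta_2$ of order 2. Since $p$ is odd, its homology and cohomology in positive degrees split into four eigenspaces, whose *types* we write $(\pm,\pm)$. For an element of $G$, the sign $+$ means fixed and the sign $-$ means inverted.

**Proposition 6.2.** *For every odd $p$, the groups in $\Phi_7$ have $H^3_{\rm nr}\ne0$.*

*Proof.* By [BB], it suffices to treat one group. Let
$$\mathcal O=\mathbb F_p[\varepsilon]/(\varepsilon^3),\qquad U=1+\varepsilon\mathcal O\cong(\mathbb Z/p)^2,\qquad G=\mathcal O\rtimes U.$$
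Take the basis $e_1=1+\varepsilon+\varepsilon^2/2$, $e_4=1+\varepsilon^2$ of $U$, and the basis $e_2=1$, $e_3=\varepsilon$, $e_5=\varepsilon^2$ of $\mathcal O$.

The group $G$ has class 3, centre $Z=\langle e_5\rangle$, and derived subgroup $(\mathbb Z/p)^2$. So it lies in $\Phi_7$. We have $\bar G=G/Z=H\times\langle e_4\rangle$, where $H=\langle e_1,e_2,e_3\rangle$ is the Heisenberg group of exponent $p$.

Let $\theta_1$ be induced by $\varepsilon\mapsto-\varepsilon$. Let $\theta_2$ be $-1$ on $\mathcal O$ and the identity on $U$. Then $e_1,\dots,e_5$ have types
$$(-,+),\quad(+,-),\quad(-,-),\quad(+,+),\quad(+,-).$$

*The class.* The toral class $\tau=t(e_2,e_3,e_4)\in H_3(\bar G,\mathbb Z)$ has type $(-,+)$. We check that it is nonzero. The central extension $\mathcal O\rtimes\langle e_1\rangle\to H$ gives a class in $H^2(H,\mathbb F_p)$ that is nonzero on the commuting pair $(e_1,e_3)$. An automorphism of $H$ exchanging $e_1$ and $e_2$ turns it into a class that is nonzero on $(e_2,e_3)$. Its product with a generator of $H^1(\langle e_4\rangle,\mathbb F_p)$ detects $\tau$.

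Choose $\bar\xi\in H^4(\bar G,\mathbb Z)$ of type $(-,+)$ with $\bar\xi(\tau)\neq0$. Let $\xi$ be its inflation to $G$.

*Representations.* The group $U$ acts simply transitively on the characters of $\mathcal O$ that extend a given nontrivial character of $Z$. So each nontrivial central character belongs to a unique irreducible representation, of dimension $p^2$. The other irreducible representations factor through $\bar G$. They are characters, or twists by characters of the $p$-dimensional irreducible representations of $H$. The latter are determined by the scalar through which $e_3$ acts.

*Toral classes.* Since there is an irreducible representation of dimension $p^2$, every abelian subgroup of $G$ has order at most $p^3$. A commuting triple generates an abelian subgroup together with $Z$, so its image in $\bar G$ generates a group of order at most $p^2$. Hence every toral class of $G$ maps to zero in $H_3(\bar G,\mathbb Z)$, and $\xi$ vanishes on it.

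*Chern classes.* Let $D\subset\operatorname{Ch}(G)$ be generated by products of first Chern classes. Modulo $D$, the class $c_2$ is additive, and it is unchanged by dualizing or by twisting with a character. By the list above, each $\theta_i$ sends an irreducible representation to a twist of itself or of its dual. So $\operatorname{Ch}(G)/D$ has type $(+,+)$.

Suppose that $\xi\in\operatorname{Ch}(G)$. Then $\xi\in D$. All characters of $G$ factor through $\bar G$, so $\xi$ is the inflation of a sum $\delta$ of products of first Chern classes of $\bar G$. We may take $\delta$ of type $(-,+)$.

Since $H^2(Z,\mathbb Q/\mathbb Z)=0$, the Hochschild–Serre spectral sequence shows that the kernel of $H^3(\bar G,\mathbb Q/\mathbb Z)\to H^3(G,\mathbb Q/\mathbb Z)$ is a quotient of $\operatorname{Hom}(\bar G,\hat Z)$. The types occurring there are $(-,-)$, $(+,+)$ and $(+,-)$. So inflation is injective in type $(-,+)$, and $\bar\xi=\delta$.

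But first Chern classes of $\bar G$ are torsion, so they pull back to zero on $\mathbb Z^3$. Thus $\delta(\tau)=0$, a contradiction. Hence $\xi\notin\operatorname{Ch}(G)$, and Lemma 6.1 applies. ∎

**Proposition 6.3.** *For every $p\ge5$, the groups in $\Phi_6$ have $H^3_{\rm nr}\ne0$.*

*Proof.* It suffices to treat $G=\Phi_6(1^5)$, the free group of exponent $p$ and class 3 on two generators. It is obtained by the Baker–Campbell–Hausdorff formula from the $\mathbb F_p$-Lie algebra with
$$[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4,\qquad[e_2,e_3]=e_5$$
and centre $Z=\langle e_4,e_5\rangle$. Let $\theta_i$ invert $e_i$ and fix the other generator. Then $e_1,\dots,e_5$ have types
$$(-,+),\quad(+,-),\quad(-,-),\quad(+,-),\quad(-,+).$$

*The class.* Put $M=\langle e_2,e_3,e_4,e_5\rangle$ and $W=M/\langle e_5\rangle=M^{\rm ab}$. Let $b,x,y\in\hat W=H^2(W,\mathbb Z)$ be dual to $e_2,e_3,e_4$. A generator of $G/M$ acts by
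$$b\mapsto b,\qquad x\mapsto x+b,\qquad y\mapsto y+x+b/2.$$
So $q=x^2-2by\in H^4(W,\mathbb Z)$ is invariant. It has type $(+,+)$.

We show that the inflation of $q$ to $M$ survives in the integral Hochschild–Serre spectral sequence for $M\subset G$.

* For $d_2$, compare with the spectral sequence for $W\subset G/\langle e_5\rangle$. There $E_2^{2,3}$ is a quotient of the invariants of $H^3(W,\mathbb Z)=\Lambda^2\hat W$. These invariants are spanned by $b\wedge x$. This is the commutator form of the central extension $M\to W$, so it inflates to zero in $H^2(M,\mathbb Q/\mathbb Z)=H^3(M,\mathbb Z)$. The comparison map on $E_2^{2,3}$ is therefore zero, and $d_2q=0$ for $G$.
* The target of $d_3$ is a subquotient of $H^3(G/M,\hat W)$, on which $\theta_2$ acts by $-1$. Since $\theta_2$ fixes $q$, we get $d_3q=0$.
* The targets of $d_4$ and $d_5$ vanish, because $H^1(M,\mathbb Z)=0$ and $H^5(\mathbb Z/p,\mathbb Z)=0$.

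So some $\xi\in H^4(G,\mathbb Z)$ restricts to $q$ on $M$. By averaging we may take $\xi$ of type $(+,+)$. Its restriction to $\langle e_3\rangle$ is $x^2\neq0$.

*Chern classes.* Let $\rho$ be an irreducible representation of $G$. If $Z$ acts trivially, then either $\rho$ is a character trivial on $e_3$, or $\rho$ has dimension $p$ and $e_3$ acts by a scalar. In the second case the total Chern class on $\langle e_3\rangle$ has the form $(1+jx)^p=1+jx^p$.

Suppose that $Z$ acts nontrivially. Since $e_3$ is conjugate to $e_3z$ for every $z\in Z$, the restriction of $\rho$ to $\langle e_3\rangle$ is a multiple of the regular representation. Its total Chern class is a power of $1-x^{p-1}$.

As $p\ge5$, both $c_1(\rho)$ and $c_2(\rho)$ restrict to zero in every case. Hence $\xi\notin\operatorname{Ch}(G)$.

*Toral classes.* For noncentral $g$, the map $\operatorname{ad}g$ has rank 2, so the centralizer of $g$ is $\langle g,Z\rangle$. Every toral class is therefore a multiple of some $t(g,e_4,e_5)$. This expression is additive in $g$, since it comes from the product $H_1(G)\otimes H_2(Z)\to H_3(G)$.

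So the toral classes lie in the span of $t(e_1,e_4,e_5)$ and $t(e_2,e_4,e_5)$. These have types $(+,-)$ and $(-,+)$, so $\xi$ vanishes on them. Lemma 6.1 applies. ∎

## 7. Proof of Theorem B

The implication (1)⇒(2) is part of (1.1). The implication (2)⇒(3) follows from Propositions 6.2 and 6.3, together with [HKK] for $\Phi_{10}$. For (3)⇒(1), Lemma 2.2 shows that one group from each isoclinism class suffices.

Let $p$ be odd, and use the classification in [Ja]. The family $\Phi_1$ is abelian. Each of $\Phi_2,\Phi_3,\Phi_4,\Phi_9$ contains a group with an abelian subgroup of index $p$, and $\Phi_8$ contains a metacyclic group. These six families are covered by Theorem A. The family $\Phi_5$ contains the extraspecial groups and is covered by Theorem 4.1. For $p=3$, the family $\Phi_6$ is covered by Proposition 5.1.

For $p=2$ there are eight families [HS]. Up to isoclinism they are represented by
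$$1,\quad D_8,\quad D_{16},\quad D_{32},\quad(\mathbb Z/2)^2\wr\mathbb Z/2,\quad(\mathbb Z/2)^3\rtimes\mathbb Z/4,\quad 2^{1+4}_+,\quad\mathbb Z/8\rtimes(\mathbb Z/8)^\times.$$
Here $D_n$ is dihedral of order $n$, and the action in the sixth group is faithful. Theorem A covers the first six groups, Theorem 4.1 the seventh, and Proposition 3.2 the last. ∎

Combining Theorems A and B with Lemma 2.1(d) gives the following.

**Corollary 7.1.** *A finite group is mixed Tate over $\mathbb C$ if its order is divisible neither by $64$ nor by the fifth power of an odd prime.*

## 8. Proof of Theorem C

**Lemma 8.1.** *Let $C$ be a finite group, $I$ a finite $C$-set, and $G=\mu_p^I\rtimes C$.*

(a) *$BG$ is stably birational to $BC$, and $\{BG\}=\{BC\}$.*

(b) *If $I=C/K$, then $CH^i(BK_F)/p$ is a direct summand of $CH^{i+1}(BG_F)/p$, naturally in the field $F\supset\mathbb C$.*

*Proof.* (a) Let $V$ be a faithful representation of $C$. Then $\mathbb A^I\times V$ is a faithful representation of $G$. Its quotient by $\mu_p^I$ is again $\mathbb A^I\times V$, now a faithful representation of $C$. This proves the first claim.

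For the second, we show that $\{[X/G]\}=\{[X/C]\}$ for every $C$-variety $X$. We use induction on $|I|$, for all $C$ at once. Stratify $X\times(\mathbb A^I\setminus0)$ by the varieties $X\times T_J$ with $J\neq\emptyset$. Since $T_J/\mu_p^J\cong T_J$ equivariantly,
$$[(X\times T_J)/(\mu_p^I\rtimes C_J)]\cong[(X\times T_J)/(\mu_p^{I\setminus J}\rtimes C_J)].$$
By induction this stack has the same class as $[(X\times T_J)/C_J]$. Summing over the orbits of nonempty subsets $J$ gives
$$(\mathbb L^{|I|}-1)\{[X/G]\}=(\mathbb L^{|I|}-1)\{[X/C]\}.$$
For $I\neq\emptyset$ the factor $\mathbb L^{|I|}-1$ is invertible in the Grothendieck ring of stacks [Ek].

(b) Let $o\in I$ be the base point and $G_o=\mu_p^I\rtimes K$ its stabilizer. The coordinate at $o$ is a character $\chi$ of $G_o$. For $\alpha\in CH^i(BK_F)/p$, pulled back to $G_o$, put
$$\phi(\alpha)=\operatorname{tr}_{G_o}^G\big(c_1(\chi)\,\alpha\big).$$

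Restrict this class to $N=\mu_p^{\{o\}}\times K$. The double coset formula [T2, Chapter 2] gives one term for each $N$-orbit on $G/G_o=I$. For the orbit of $j\ne o$, the conjugate of $\chi$ is the coordinate at $j$. This character is trivial on the stabilizer of $j$ in $N$, so the term vanishes. Hence $\phi(\alpha)|_N=t\alpha$, where $t=c_1(\chi|_N)$.

By [T2, Lemma 2.12], $CH^*(BN_F)/p=(CH^*(BK_F)/p)[t]$. Restricting to $N$ and taking the coefficient of $t$ is thus a left inverse to $\phi$. Both maps commute with field extension. ∎

**Proof of Theorem C.** Choose a $p$-group $K$ with $H^2_{\rm nr}(K)\ne0$. Such groups exist of order $p^5$ for odd $p$, and of order $64$. By [T3, Corollary 3.1], the map $CH^*(BK)/p\to CH^*(BK_F)/p$ is not onto for some field $F$.

Embed $K$ in a Sylow $p$-subgroup $C$ of the symmetric group on $|K|$ letters, and put
$$G=\mu_p^{C/K}\rtimes C.$$
The group $C$ is an iterated wreath product of copies of $\mathbb Z/p$. So $G$ is obtained from the trivial group by repeating the construction of Lemma 8.1. By part (a), $BG$ is stably rational and $\{BG\}=1$. By part (b), $CH^*(BG)/p\to CH^*(BG_F)/p$ is not onto. Thus the weak Chow Künneth property fails, and $G$ is not mixed Tate by (1.1). ∎
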